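\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,xspace,mathrsfs,lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\Ends}{\mathscr{E}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\defbold}{\textbf}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\mc}{\mathcal}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sd}{\mathbin{\triangle}}
\numberwithin{equation}{section}

\begin{document}

\title[Trees from compact subgroups]{Trees from compact subgroups:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

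\begin{abstract}
Caprace, Marquis and Reid gave a condition on a compact subgroup $K$ of a compactly generated totally disconnected locally compact group $G$ that forces $G$ to act on a tree. We give a short, self-contained proof of their theorem. It uses neither the Dicks--Dunwoody theorem, nor the structure of focal hyperbolic groups, nor the centraliser lattice. When $G$ fixes an end, the assertions of the theorem about micro-supported actions and [A]-semisimplicity are false as printed, and we give a counterexample. We show that the printed theorem holds in full if and only if $K$ acts trivially near every end fixed by $G$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}
\begin{minipage}[t]{0.55\linewidth}\itshape\small
Our life is frittered away by detail. [\dots] Simplify, simplify.

\hfill\upshape (Henry David Thoreau, \emph{Walden}, 1854)
\end{minipage}
\end{flushright}

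\medskip

The compact subgroups of a totally disconnected locally compact (\tdlc) group carry information about its geometry at infinity. Caprace, Marquis and Reid \cite{CMR} discovered that the behaviour of one compact subgroup under conjugation can force a compactly generated \tdlc group $G$ to act on a tree, and can govern its action on its space of ends $\Ends G$. This article gives a short proof of their main theorem. Part of that theorem turns out to be false as printed; we prove the theorem in exactly those cases in which it is true.

We first recall some terminology. A \tdlc group is \defbold{[A]-semisimple} if no nontrivial element has open centraliser and no nontrivial abelian subgroup has open normaliser. The \defbold{support} of an element or subgroup is the set of points that it moves. A faithful action by homeomorphisms is \defbold{nondiscretely micro-supported} if, for each nonempty open set $Y$, the group $\rist(Y)$ of elements supported in $Y$ is nondiscrete. A \defbold{half-tree} is either of the two pieces left when an edge is removed from a tree. In this introduction we disregard compact normal subgroups; they are allowed in Section~\ref{sec:tms}.

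\begin{definition}[{\cite[Definition~1.1]{CMR}}]\label{intro:def}
Let $G$ be a \tdlc group whose only compact normal subgroup is trivial, and let $K \le G$ be compact and infinite. For $V \le G$ put
\[
P(V) = \{g \in G \mid gKg\inv \le V\}.
\]
Then $K$ is a \defbold{TMS subgroup} if there is a compact open subgroup $U$ such that $P(U) \setminus P(V)$ is relatively compact for every conjugate $V$ of $U$, while $P(U)$ is not relatively compact.
\end{definition}

\begin{theorem}[See Theorem~\ref{main}]\label{intro:main}
Let $G$ be a compactly generated \tdlc group whose only compact normal subgroup is trivial, and let $K$ be a TMS subgroup. Then $G$ acts faithfully on $\Ends G$, and it acts faithfully on a leafless tree $T$ in one of the following ways.
\begin{enumerate}[label=(\roman*)]
\item The tree is locally finite, the action is vertex-transitive with compact open stabilisers, and exactly one end of $T$ is fixed.
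\item The arc stabilisers are compact and open, and there is no invariant proper subtree, no fixed end of $T$ and no fixed point in $\Ends G$.
\end{enumerate}
Assume the following condition, which is vacuous in case (ii):
\begin{equation}\tag{$*$}\label{star}
\text{$K$ acts trivially on a neighbourhood of each $G$-fixed point of $\Ends G$.}
\end{equation}
Then each half-tree of $T$ is fixed pointwise by a conjugate of $K$, the action on $\Ends G$ is nondiscretely micro-supported, and $G$ is [A]-semisimple.
\end{theorem}

Theorems~1.3 and~4.2 of \cite{CMR} are stated without \eqref{star}, and in that form they cannot be proved.

\begin{prop}[See Proposition~\ref{example}]
There is a compactly generated \tdlc group $G$, with no nontrivial compact normal subgroup, that has a TMS subgroup but is not [A]-semisimple. Its action on $\Ends G$ is not micro-supported.
\end{prop}

No weaker hypothesis would repair the statement, because \eqref{star} is itself a consequence of the conclusion of \cite[Theorem~4.2]{CMR}. The applications given in \cite{CMR} are not affected by the correction: see Remark~\ref{rem:applications}.

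The argument in \cite{CMR}, which is the only earlier one known to us, obtains its trees from the Dicks--Dunwoody theorem \cite[Theorem~II.2.20]{DD}. It classifies minimal actions on trees, carries the resulting dynamics back to $\Ends G$, and locates the fixed points of $K$ in each tree by means of an auxiliary proper metric on the set of arcs. It also calls on the structure of focal hyperbolic groups \cite{CCMT}, a finiteness result from \cite{ReidSmith}, and the theory of the centraliser lattice \cite{CRW1}. None of this is needed here. We take for granted only Stone duality and the description of $\Ends G$ by Cayley--Abels graphs.

Three changes account for the saving. First, we settle the dynamics in the Cayley--Abels graph, before any tree is built. The support of $K$ in that graph is a \defbold{cut}, that is, a set of vertices with finite boundary. If it cannot be moved into every infinite cut, then the cuts into which it can be moved form an ultrafilter, and this ultrafilter is a fixed end. Since the half-trees constructed later correspond to infinite cuts, the statement about their fixators follows at once. Second, all the trees come from one minimisation: for each pair of ends, take the separating cuts of least weight. Third, when an end is fixed, one orbit of these cuts already gives the vertex-transitive locally finite tree of case (i).

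Many of the ingredients are known. The observation that the support of $K$ is a cut comes from \cite[Lemma~4.4]{CMR}. Translating a finite set deep into a cut is a classical device, found in Hopf's paper \cite{Hopf}, and the dynamical alternative that we draw from it is obtained by way of trees in \cite[Proposition~3.6]{CMR}. Our weight is a variant of Bergman's norm \cite{Bergman}. Bowditch \cite{Bowditch}, using a construction of Dunwoody, obtained nested generating sets of cuts from another variant, and Section~\ref{subsec:weight} is a pared-down form of that method. Minimising separately for each pair of ends follows Diekert--Wei\ss{} \cite{DW} and Dunwoody \cite{DunNet}, who, like Kr\"on \cite{Kron}, achieve nestedness by counting crossings. The passage from nested sets to trees is due to Dunwoody \cite{Dun79} (see also \cite[Chapter~II]{DD}), and M\"oller \cite{Moller} applied such trees to transitive groups fixing an end. We prove everything that we use from these sources.

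\subsection*{Structure of the article}

Section~\ref{sec:prelim} fixes notation and records two elementary lemmas. Section~\ref{sec:cuts} treats the dynamics on cuts and then builds the trees. Section~\ref{sec:tms} contains the proof of the theorem, followed by the counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cuts, ends and trees}\label{subsec:ends}

Let $\Gamma$ be a connected simple graph. For $A \subseteq V\Gamma$, write $A^c$ for the complement and $\delta A$ for the set of edges joining $A$ to $A^c$. We have $\delta(A \sd B) = \delta A \sd \delta B$, where $\sd$ is symmetric difference; in particular, $\delta A$ determines the pair $\{A,A^c\}$. The cuts, which are the sets $A$ with $\delta A$ finite, form a Boolean algebra. (They are called \emph{almost separated sets} in \cite{CMR}.)

Let $\ol{\Ends}\Gamma$ be the Stone space of the algebra of cuts modulo bounded cuts. Its points are the ultrafilters of cuts with no bounded member. Its clopen subsets are the sets $[A] = \{\xi \mid A \in \xi\}$, and $[A]$ is nonempty exactly when $A$ is unbounded. A cut \defbold{separates} two points if it belongs to just one of them. An automorphism that fixes $A$ pointwise also fixes $[A]$ pointwise.

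In a tree $T$ we regard half-trees as sets of vertices. They generate the algebra of cuts, and they correspond bijectively to the \defbold{arcs} (oriented edges). The \defbold{root} of a half-tree $X$ is its vertex on the edge in $\delta X$. The ends of $T$, in the sense of classes of rays, embed in $\ol{\Ends}T$: send a ray to the set of cuts containing a tail of it. If $T$ is locally finite, every point of $\ol{\Ends}T$ arises in this way. We call $T$ \defbold{leafless} if all degrees are at least $2$. In that case each half-tree $X$ contains a ray, and so contains half-trees arbitrarily far from $X^c$.

\begin{lemma}\label{lem:rigid}
Let $T'$ be a leafless subtree of a tree $T$, and suppose that $T'$ is not a line. An automorphism of $T$ that fixes every end of $T'$ fixes $T'$ pointwise.
\end{lemma}

\begin{proof}
A vertex $v$ of degree at least $3$ in $T'$ is the median of three ends of $T'$, so it is fixed. Hence so is each ray of $T'$ starting at $v$, and these rays cover $T'$.
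\end{proof}

Now let $G$ be a compactly generated \tdlc group. A \defbold{Cayley--Abels graph} for $G$ is a connected locally finite graph $\Gamma$ on which $G$ acts vertex-transitively with compact open stabilisers. For each compact open subgroup $U$ there is such a graph with vertex set $G/U$, and the $G$-space $\Ends G := \ol{\Ends}\Gamma$ of \defbold{ends} of $G$ does not depend on the choice of $\Gamma$; see \cite{KronMoller} or \cite{CdH}.

If $L$ is a compact normal subgroup, its orbits on $V\Gamma$ are finite and are permuted transitively by $G$, so they all have the same diameter. An element of $L$ therefore changes a cut by only finitely many vertices. Thus \emph{compact normal subgroups act trivially on $\Ends G$}. Choosing $U \ge L$, we also see that $\Ends G \cong \Ends(G/L)$.

An action of $G$ on a leafless tree is \defbold{arc-geometric} if there are finitely many orbits of arcs and the arc stabilisers are compact and open. We call $G$ a \defbold{scale group} if it has a Cayley--Abels graph that is a tree, on which it acts faithfully and fixes exactly one end.

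\subsection{Actions on topological spaces}

An action on a compact space is \defbold{extremely proximal} if each proper closed subset can be moved into each nonempty open subset. The one fact that we need about micro-supported actions is known (see \cite[Theorem~5.18]{CRW1}), and follows directly from the classical double commutator trick.

\begin{lemma}\label{lem:semisimple}
A \tdlc group with a faithful, nondiscretely micro-supported action on a Hausdorff space is [A]-semisimple.
\end{lemma}

\begin{proof}
Let $O$ be an open subgroup, so that $R(Y) := O \cap \rist(Y)$ is nontrivial for every nonempty open set $Y$. Given $g \neq 1$, choose such a $Y$ with $gY \cap Y = \emptyset$. Then $Y$ lies in the support of $g$, and $g$ commutes with no nontrivial element of $R(Y)$. As $O$ is arbitrary, the centraliser of $g$ is not open.

The same argument, applied to a nontrivial $a \in R(Y)$ in place of $g$, gives $b \in R(Y)$ with $[a,b] = aba\inv b\inv \neq 1$. Suppose that $g$ lies in a subgroup $L$ normalised by $O$. The element $ga\inv g\inv$ is supported in $gY$, so it commutes with $b$, and hence $[a,b] = [[a,g],b] \in L$. This nontrivial element of $R(Y)$ does not commute with $g$, so $L$ is not abelian.
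\end{proof}

\section{From cuts to arc-geometric actions}\label{sec:cuts}

Throughout this section, $G$ is a noncompact, compactly generated \tdlc group and $\Gamma$ is a Cayley--Abels graph for $G$. A \defbold{translate} of $A$ is a set $gA$ with $g \in G$.

\subsection{Moving one cut into another}

\begin{lemma}\label{lem:translate}
Let $A$, $B$ and $C$ be cuts, with $A^c$ and $B$ infinite.
\begin{enumerate}[label=(\roman*)]
\item In any partition of $V\Gamma$ into finitely many cuts, some part contains a translate of~$A$.
\item $B$ contains a translate of $C$ or a translate of $C^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
After adding finitely many vertices to $A$, we may assume that it spans a connected subgraph. Let $W$ be the finite set of endpoints of edges joining different parts. Since $\Gamma$ is locally finite and $\delta A$ is finite, $A^c$ has vertices arbitrarily far from $A$. By transitivity, some translate of $A$ misses $W$, and being connected, it lies in one part. This proves (i). For (ii), apply (i) to $B^c$ and the partition $\{C,C^c\}$, and take complements.
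\end{proof}

\begin{prop}\label{prop:compress}
Let $A$ be a cut with infinite complement. Then every infinite cut contains a translate of $A$, or else $G$ fixes a point of $[A]$.
\end{prop}

\begin{proof}
Let $\omega$ be the set of cuts that contain a translate of $A$. It is $G$-invariant and closed upwards. Suppose that some infinite cut is not in $\omega$. By Lemma~\ref{lem:translate}(ii), $\omega$ never contains both $C$ and $C^c$, so no two of its members are disjoint. By Lemma~\ref{lem:translate}(i), it then contains exactly one part of each finite partition into cuts. Given $C,D \in \omega$, the partition $\{C \cap D,\, C \setminus D,\, C^c\}$ shows that $C \cap D \in \omega$. Thus $\omega$ is an ultrafilter. If it had a finite member it would contain a singleton, and hence all singletons, which is absurd. So $\omega$ is a $G$-fixed point of $[A]$.
\end{proof}

\subsection{Cuts of least weight}\label{subsec:weight}

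A cut $A$ is \defbold{tight} if $\delta A$ is minimal under inclusion among the nonempty boundaries of cuts. The next lemma is due to Thomassen and Woess \cite[Proposition~4.1]{TW}.

\begin{lemma}\label{lem:tight}
For each $n$, the tight cuts $A$ with $|\delta A| \le n$ fall into finitely many $G$-orbits, and only finitely many of them contain one given vertex and omit another.
\end{lemma}

\begin{proof}
As $\Gamma$ is connected and has finitely many orbits of edges, it suffices to show that an edge $e$ lies in the boundary of only finitely many such cuts. Suppose that there is an infinite sequence $(A_i)$ of distinct ones. Passing to a subsequence, we may assume that their indicator functions converge pointwise to that of a set $A$. Then $e \in \delta A$, and each edge of $\delta A$ lies in $\delta A_i$ for all large $i$. Hence $|\delta A| \le n$, and $\delta A \subseteq \delta A_i$ for all large $i$. Tightness gives $A_i \in \{A,A^c\}$ for these $i$, a contradiction.
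\end{proof}

For disjoint cuts $A$ and $B$, let $w(A,B)$ be the sequence whose $n$th term, for $n \ge 1$, is the number of pairs $(x,y) \in A \times B$ with $d(x,y) = n$. This number is finite, since $x$ and $y$ lie within distance $n$ of $\delta A$. With termwise addition and the lexicographic order, integer sequences form a totally ordered abelian group.

The \defbold{weight} of $A$ is $w(A) = w(A,A^c)$. Its first term is $|\delta A|$, and it is unchanged by translation and complementation. Sorting pairs of vertices according to the four \defbold{corners} $A \cap B$, $A \cap B^c$, $A^c \cap B$ and $A^c \cap B^c$ of two arbitrary cuts, we find
\begin{equation}\label{eq:corners}
w(A) + w(B) = w(A \cap B) + w(A^c \cap B^c) + 2w(A \cap B^c, A^c \cap B).
\end{equation}
The cuts $A$ and $B$ are \defbold{nested} if some corner is empty. A cut is \defbold{optimal} if, for some pair of ends, it has least weight among the cuts separating that pair. Optimal cuts are infinite, and their translates and complements are optimal.

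\begin{prop}\label{prop:nested}
Any two distinct ends are separated by an optimal cut. Optimal cuts are tight and pairwise nested.
\end{prop}

\begin{proof}
Let $A$ separate two given ends, with $|\delta A|$ as small as possible. If $\emptyset \neq \delta C \subsetneq \delta A$, then $C$ and $A \sd C$ both have smaller boundary than $A$, and one of them separates the two ends, which is impossible. So $A$ is tight. By Lemma~\ref{lem:tight}, such cuts $A$ have only finitely many weights. Hence the least weight is attained, and only by tight cuts.

Now let $A$ be optimal for the pair $\{\xi,\eta\}$ and $B$ for the pair $\{\xi',\eta'\}$, with $w(A) \le w(B)$. A corner belonging to $\xi$ or $\eta$ separates these two ends, so it has weight at least $w(A)$. Likewise, a corner belonging to $\xi'$ or $\eta'$ has weight at least $w(B)$. Passing to complements if necessary, assume that $A \cap B \in \xi'$.

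Suppose that no corner is empty. Then \eqref{eq:corners}, applied to $(A,B)$ and to $(A,B^c)$, shows that each pair of opposite corners has total weight strictly less than $w(A)+w(B)$. As $w(A \cap B) \ge w(B)$, we get $w(A^c \cap B^c) < w(A) \le w(B)$, so $A^c \cap B^c$ belongs to none of the four ends. Therefore $A \cap B^c$ belongs to $\eta'$, and $A^c \cap B$ belongs to $\xi$ or $\eta$. These two opposite corners have total weight at least $w(A)+w(B)$, a contradiction.
\end{proof}

\subsection{The trees}

\begin{prop}\label{prop:tree}
Let $\mc{H}$ be a nonempty $G$-invariant set of optimal cuts, closed under complementation, on which $|\delta A|$ is bounded. Then $G$ acts arc-geometrically on a leafless tree $T = T(\mc{H})$, with no invariant proper subtree, such that:
\begin{enumerate}[label=(\roman*)]
\item there is an equivariant map $\varphi \colon V\Gamma \to VT$ for which $X \mapsto \varphi\inv(X)$ is a bijection from the set of half-trees onto $\mc{H}$;
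\item $\ol{\Ends}T$ is the quotient $G$-space of $\Ends G$ in which two ends are identified when no member of $\mc{H}$ separates them.
\end{enumerate}
\end{prop}

\begin{proof}
For $x \in V\Gamma$ put $\varphi(x) = \{A \in \mc{H} \mid x \in A\}$. By Lemma~\ref{lem:tight}, any two of these sets have finite symmetric difference. The vertices of $T$ are the subsets $v \subseteq \mc{H}$ that contain exactly one member of each complementary pair, have no two disjoint members, and differ finitely from the sets $\varphi(x)$. Join $v$ to $v'$ when $v \sd v'$ is a single pair $\{A,A^c\}$.

Given distinct vertices $v$ and $v'$, take $A$ minimal under inclusion in the finite set $v \setminus v'$. A member of $v$ properly contained in $A$ would lie in $v'$ and be disjoint from $A^c \in v'$, so there is none. Replacing $A$ by $A^c$ therefore turns $v$ into a neighbouring vertex that differs less from $v'$. Hence $T$ is connected.

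Put $T_A = \{v \mid A \in v\}$, so that $\varphi\inv(T_A) = A$. If an edge $\{v,v'\}$ joins $T_A$ to its complement $T_{A^c}$, then each member of $v \cap v'$ meets both $A$ and $A^c$. By nestedness, at most one cut from each complementary pair does so, and thus $A$ determines the edge. So $\delta T_A$ consists of exactly one edge. Every edge arises in this way, so $T$ is a tree whose half-trees are the sets $T_A$. This proves (i).

By (i) and Lemma~\ref{lem:tight}, there are finitely many orbits of arcs. The stabiliser of $A \in \mc{H}$ preserves the finite nonempty set of endpoints of $\delta A$ and contains its pointwise fixator, so it is compact and open. By Lemma~\ref{lem:translate}(ii),
\begin{equation}\label{eq:contains}
\text{every infinite cut of $\Gamma$ contains a member of $\mc{H}$.}
\end{equation}
In particular, each $A \in \mc{H}$ properly contains some $B \in \mc{H}$, and then $T_B \subsetneq T_A$. So no half-tree is a single vertex, which means that $T$ is leafless. A proper subtree misses some half-tree, so there are half-trees arbitrarily far from it. Each of them meets the orbit $\varphi(V\Gamma)$, so the subtree is not invariant.

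Since half-trees generate the cuts of $T$, the map $\varphi\inv$ sends the algebra of cuts of $T$ onto the algebra generated by $\mc{H}$. By Stone duality, (ii) follows once we know that a cut $X$ of $T$ is unbounded if and only if $\varphi\inv(X)$ is infinite. If $X$ is unbounded, take a finite subtree $S$ containing $\delta X$ and a vertex $v \in X$ outside $S$. The half-tree with root $v$ that misses $S$ lies in $X$, so $\varphi\inv(X)$ is infinite. If $X$ is bounded, then each half-tree contains a half-tree disjoint from $X$. Hence $\varphi\inv(X)$ contains no member of $\mc{H}$, and it is finite by \eqref{eq:contains}.
\end{proof}

\begin{prop}\label{prop:fixed}
Suppose that $G$ fixes an end $\omega$. Let $A \in \omega$ be an optimal cut, and let $\mc{H}$ consist of the translates of $A$ and of $A^c$. Then $T(\mc{H})$ is a Cayley--Abels graph for $G$.
\end{prop}

\begin{proof}
Direct each edge towards the half-tree whose preimage belongs to $\omega$. Then $G$ preserves directions and is transitive on edges. As $\omega$ has no two disjoint members, at most one edge leaves each vertex. It follows that at most one vertex has no outgoing edge, since the path between two such vertices would have more edges than inner vertices. A unique such vertex would be an invariant proper subtree, so there is none.

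Sending an edge to its origin is therefore an equivariant bijection, and $G$ is vertex-transitive with compact open stabilisers. The edges entering a vertex $v$ form one orbit of the compact group $G_v$ and have open stabilisers, so they are finite in number.
\end{proof}

\section{Groups with a TMS subgroup}\label{sec:tms}

\subsection{The main theorem}

We need slightly less than the hypothesis of \cite{CMR}. As before, $P(V)$ denotes $\{g \in G \mid gKg\inv \le V\}$.

\begin{definition}\label{def:weak}
A subgroup $K$ and a compact open subgroup $U$ of a \tdlc group $G$ form a \defbold{weak TMS pair} if:
\begin{enumerate}[label=(\alph*)]
\item $P(U) \setminus P(V)$ is relatively compact for every conjugate $V$ of $U$;
\item $P(U)$ is not relatively compact;
\item $K$ has infinite image in $G/L$ for every compact normal subgroup $L$.
\end{enumerate}
\end{definition}

A \emph{TMS pair} \cite[Definition~4.1]{CMR} must in addition satisfy (a) with $P(UL)$ in place of $P(U)$, for every compact normal subgroup $L$. The hypothesis of \cite[Theorem~4.2]{CMR} is that $G/M$ has a TMS pair $(K/M,U/M)$ for some compact normal subgroup $M$. Then $(K,U)$ is a weak TMS pair of $G$, because $G \to G/M$ is proper and takes compact normal subgroups to compact normal subgroups. So the following theorem applies in that setting. It also yields Theorem~\ref{intro:main}, with $T = T_0$.

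\begin{theorem}\label{main}
Let $G$ be a compactly generated \tdlc group with a weak TMS pair $(K,U)$. Then the kernel $N$ of the action on $\Ends G$ is the largest compact normal subgroup of $G$, so that $\Ends G \cong \Ends(G/N)$, and one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $G/N$ is a scale group: some leafless tree $T_0$ is a Cayley--Abels graph for $G$, on which $G$ acts with kernel $N$ and fixes exactly one end.
\item The action on $\Ends G$ is extremely proximal, with no fixed point, and $\Ends G \cong \varprojlim \ol{\Ends}T_i$ as $G$-spaces for a sequence $(T_i)_{i \ge 0}$ of leafless trees. The action on each $T_i$ is arc-geometric with kernel $N$, and has no fixed end or invariant proper subtree.
\end{enumerate}
If \eqref{star} holds, as it always does in case (ii), then:
\begin{enumerate}[label=(\arabic*)]
\item each nonempty open subset of $\Ends G$ contains the support of a conjugate of $K$;
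\item each half-tree of each of the above trees is fixed pointwise by a conjugate of $K$, and so $K$ itself is supported in a half-tree;
\item $G/N$ is [A]-semisimple, and its action on $\Ends G$ is nondiscretely micro-supported.
\end{enumerate}
Conversely, (1) implies \eqref{star}.
\end{theorem}

Condition (a) enters the proof only through the following lemma.

\begin{lemma}\label{lem:fixedset}
Suppose that $(K,U)$ satisfies (a) and (b), and let $\Gamma$ be a Cayley--Abels graph with vertex set $G/U$. Then the set $F$ of vertices fixed by $K$ is an infinite cut.
\end{lemma}

\begin{proof}
We have $g\inv sU \in F$ if and only if $g \in P(sUs\inv)$. Taking $s=1$ shows, by (b), that $F$ is infinite. Let $s_1U,\dots,s_dU$ be the neighbours of $U$. Each edge of $\delta F$ has the form $\{g\inv U, g\inv s_jU\}$ with $g \in P(U) \setminus P(s_jUs_j\inv)$. By (a), there are finitely many such edges.
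\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (b), $K$ lies in a conjugate of $U$, so each open subgroup of $G$ contains a finite index subgroup of $K$. By (c), then, $G$ has no compact open normal subgroup. Take $\Gamma$ and $F$ as in Lemma~\ref{lem:fixedset}. The kernel of the action on $\Gamma$ is compact, so $K$ induces an infinite group of permutations by (c). Hence $F^c$ is infinite as well as $F$, and $G$ has at least two ends.

\smallskip
\emph{The trees and their kernel.} Optimal cuts exist by Proposition~\ref{prop:nested}. If $G$ fixes an end $\omega$, let $T_0$ be a tree given by Proposition~\ref{prop:fixed}. Otherwise, let $n$ be the size of the boundary of some optimal cut, let $\mc{H}_i$ be the set of all optimal cuts $A$ with $|\delta A| \le n+i$, and put $T_i = T(\mc{H}_i)$.

Let $T$ be any of these trees. The kernel $L$ of the action on $T$ is compact. If $T$ were a line, $L$ would be an arc stabiliser and hence open, so $T$ is not a line. By Proposition~\ref{prop:tree}(ii), $N$ fixes every end of $T$, so $N \le L$ by Lemma~\ref{lem:rigid}. On the other hand, $N$ contains every compact normal subgroup (Section~\ref{subsec:ends}). Thus $N = L$ is the largest compact normal subgroup.

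\smallskip
\emph{The two cases.} If $G$ fixes $\omega$, then $T_0$ is a Cayley--Abels graph, so $\omega$ is an end of $T_0$. A second fixed end would give an invariant line, which is a proper subtree. So (i) holds.

If $G$ fixes no end, then its action on $\Ends G$ is extremely proximal by Proposition~\ref{prop:compress}, since every proper closed subset lies in some $[A]$ with $A^c$ infinite. In particular all orbits are dense. The same is then true in the quotient $\ol{\Ends}T_i$, so no end of $T_i$ is fixed. As the sets $\mc{H}_i$ increase, these quotients form an inverse system. The continuous equivariant map $\Ends G \to \varprojlim \ol{\Ends}T_i$ is surjective by compactness and injective by Proposition~\ref{prop:nested}, so it is a homeomorphism. So (ii) holds.

\smallskip
\emph{The supports.} Assume \eqref{star}. In case (i), $T_0$ is regular of degree at least $3$, and $K$ fixes all ends of some half-tree belonging to $\omega$. By Lemma~\ref{lem:rigid}, $K$ fixes this half-tree pointwise; we replace $\Gamma$ by $T_0$ and $F$ by the half-tree. In both cases, $K$ now fixes pointwise an infinite cut $F$ of $\Gamma$ such that $G$ fixes no point of $[F^c]$. By Proposition~\ref{prop:compress}, each infinite cut $B$ contains a translate $gF^c$, and then
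\[
gKg\inv \text{ fixes } B^c \text{ pointwise.}
\]
The support of $gKg\inv$ in $\Ends G$ thus lies in $[B]$, which proves (1).

Given a half-tree $X$, take $B = X^c$ in case (i); this proves (2) in that case. In case (ii) take $B = \varphi\inv(X^c)$. For each half-tree $X' \subseteq X$, the group $gKg\inv$ preserves $\varphi\inv(X')$, so it preserves $X'$ and fixes its root. Every vertex of $X$ is such a root, so (2) holds here too.

The image of $K$ in $G/N$ is infinite and relatively compact, hence nondiscrete. So (3) follows from (1) and Lemma~\ref{lem:semisimple}.

Finally, assume (1) and let $\omega$ be a fixed end. Choose a nonempty clopen set $Y$ not containing $\omega$, and $g \in G$ such that $gKg\inv$ is supported in $Y$. Then $K$ acts trivially on the complement of $g\inv Y$, which is a neighbourhood of $\omega$. So \eqref{star} holds.
\end{proof}

\begin{remark}\label{rem:applications}
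In case (i), suppose that (a) and (b) hold with $U$ a vertex stabiliser of $T_0$. By Lemma~\ref{lem:fixedset}, the vertices of $T_0$ fixed by $K$ form a nonempty cut. It contains the ray from any of its vertices to $\omega$, so \eqref{star} holds. In particular, \eqref{star} holds whenever $K$ forms a TMS pair with \emph{every} compact open subgroup. This covers the subgroups supplied by \cite[Proposition~4.7]{CMR}, on which \cite[Theorem~1.5 and Corollary~4.9]{CMR} rest.

The conclusion that $G$ has infinitely many ends \cite[Corollary~1.4]{CMR} does not require \eqref{star}. Indeed, if $T_0$ had finitely many ends, its vertices of degree at least $3$ would span a finite invariant subtree.
\end{remark}

\subsection{A counterexample with a fixed end}

Let $\bk = \bF_3(\!(t)\!)$ and $\mc{O} = \bF_3[\![t]\!]$. The compact group $D = \{\pm 1\}^{\bZ}$ acts continuously on the additive group of $\bk$ by changing the signs of coefficients: $\varepsilon(\sum x_nt^n) = \sum \varepsilon_nx_nt^n$. Let $G = \bk \rtimes (D \rtimes \bZ)$, with the product topology, be the group of maps
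\[
x \longmapsto t^m\varepsilon(x) + b \qquad (m \in \bZ,\ \varepsilon \in D,\ b \in \bk).
\]
This is the scale group denoted $C^{(\mathrm{Sym}(3))}$ by Willis \cite[\S 2]{Willis}. Consider its infinite compact subgroup
\[
K = \{\varepsilon \in D \mid \varepsilon_n = 1 \text{ for all } n \ge 0\}.
\]

\begin{prop}\label{example}
The group $G$ is compactly generated, it has no nontrivial compact normal subgroup, and $K$ is a TMS subgroup. However, $G$ is not [A]-semisimple, and $\rist(Y)$ is trivial for some nonempty open set $Y \subseteq \Ends G$.
\end{prop}

\begin{proof}
Let $T$ be the tree whose vertices are the balls $x + t^n\mc{O}$, each joined to its three \emph{children}, the maximal balls properly contained in it. Then $G$ acts vertex-transitively on $T$, and the stabiliser of the vertex $o = \mc{O}$ is the compact open subgroup $\mc{O} \rtimes D$. So $G$ is compactly generated, $T$ is a Cayley--Abels graph, and $\Ends G = \bk \cup \{\infty\}$. The action on $\Ends G$ is faithful, so every compact normal subgroup is trivial.

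Let $U_v$ be the compact open subgroup fixing each child of the vertex $v$, and let $X$ be the half-tree of balls contained in $\mc{O}$. We claim that $K \le U_v$ if and only if $v \in X$. One direction is clear, as $K$ fixes $\mc{O}$ pointwise. If $v = x + t^n\mc{O}$ is not in $X$, then it contains an element $y$ with $y_j \neq 0$ for some $j \le \min(n,-1)$. Changing the sign of the $j$th coefficient is an element of $K$ that moves the child $y + t^{n+1}\mc{O}$ of $v$. This proves the claim.

The conjugates of $U_o$ are the groups $U_v$, and the claim gives
\[
P(U_v) = \{g \in G \mid g\inv v \in X\}.
\]
Since $X$ is infinite, $P(U_o)$ is not relatively compact. If $g \in P(U_o) \setminus P(U_v)$, then the path from $g\inv o$ to $g\inv v$ passes through the root $o$ of $X$, so $d(g\inv o,o) \le d(o,v)$. This confines $g$ to a compact set. Hence $(K,U_o)$ is a TMS pair, and $K$ is a TMS subgroup in the sense of both Definitions~1.1 and~4.1 of \cite{CMR}.

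The translations form a nontrivial closed abelian normal subgroup, so $G$ is not [A]-semisimple. The set of points of $\bk$ fixed by an element of $G$ is either empty or a coset of an additive subgroup, and the only such coset containing $\bk \setminus \mc{O}$ is $\bk$. So $\rist(\mc{O})$ is trivial.
\end{proof}

The step of \cite{CMR} that fails is in the proof of Lemma~4.5 there. It replaces $U$ by a vertex stabiliser, on the grounds that the conjugates of a vertex stabiliser in a scale group form a base of identity neighbourhoods. In the group above, the map $x \mapsto -x$ fixes only the balls containing $0$. It therefore lies in $G_o$ but in no $U_v$, so no conjugate of $G_o$ is contained in $U_o$.

\end{document}
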